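\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lv}{\lambda_{\boxbar}}
\newcommand{\lh}{\lambda_{\boxminus}}

\title{An elementary proof that the $p$-Laplacian has\\ non-Ljusternik--Schnirelman eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-8ex}

\begin{abstract}
Bobkov recently showed that the Ljusternik--Schnirelman sequence misses an eigenvalue of the Dirichlet $p$-Laplacian when $p$ is slightly larger than $2$ and the domain is a rectangle close to the square. His argument uses uniform regularity of eigenfunctions, differentiability of eigenvalues with respect to the exponent and the domain, and a numerical integration. We give a short proof of the same theorem which needs none of these. It rests on test functions, the inequalities of H\"older and Poincar\'e, Rellich's theorem, and one second variation estimated by hand.
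\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\mathbb{R}^2$ be a bounded domain and $p>1$. A number $\lambda$ is an \textit{eigenvalue} of the $p$-Laplacian in $\Omega$ if the problem
\begin{equation}\label{eq:D}\tag{$\mathcal{D}$}
-\operatorname{div}(|\nabla f|^{p-2}\nabla f)=\lambda|f|^{p-2}f \quad\text{in }\Omega,
\qquad f=0\quad\text{on }\partial\Omega,
\end{equation}
has a nonzero weak solution $f\in W_0^{1,p}(\Omega)$. Equivalently, $\lambda$ is a critical value of
\[
R_p[f]=\frac{\int_\Omega|\nabla f|^p\,dxdy}{\int_\Omega|f|^p\,dxdy}.
\]
Let $\Sigma_k(p;\Omega)$ consist of the nonempty compact sets $\mathcal{A}=-\mathcal{A}\subset W_0^{1,p}(\Omega)\setminus\{0\}$ of Krasnoselskii genus at least $k$. For $k\geq2$, this means that every continuous odd map $\mathcal{A}\to\mathbb{R}^{k-1}$ has a zero. The Ljusternik--Schnirelman eigenvalues (\textit{LS eigenvalues}) form the nondecreasing sequence
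\[
\lambda_k(p;\Omega)=\inf_{\mathcal{A}\in\Sigma_k(p;\Omega)}\,\max_{f\in\mathcal{A}}R_p[f],\qquad k\in\mathbb{N}.
\]
For $p=2$ this is the whole spectrum. Whether the same holds for $p\neq2$ is a question going back to \cite{FNSS,F}; its history is told in \cite{bobkov}. Non-LS eigenvalues were first found for modified problems:
\begin{enumerate}
\item \textsc{Binding \& Rynne} \cite{BR} used weights or potentials, with periodic or Neumann boundary conditions. See also \textsc{Dr\'abek \& Tak\'a\v{c}} \cite{DT}.
\item \textsc{Brasco \& Franzina} \cite{BF} used a disconnected set and an $L^q$-constraint with $q<p$.
\end{enumerate}
For \eqref{eq:D} itself, the question was answered by \textsc{Bobkov} \cite{bobkov}. Let $\mathcal{R}_a=(0,a)\times(0,1)$. Write $\lv(p;\mathcal{R}_a)$ for the eigenvalue with an eigenfunction that is positive in the left half of $\mathcal{R}_a$ and negative in the right half. Define $\lh(p;\mathcal{R}_a)$ likewise, using the lower and upper halves. Our purpose is to give a simpler proof of his result.

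\begin{theorem}[{\cite[Theorem~1.1]{bobkov}}]\label{thm:main}
There is $p_0>2$ with the following property. For each $p\in(2,p_0)$ one can find $a^*>1$ such that, whenever $1<a<a^*$, the eigenvalues $\lv(p;\mathcal{R}_a)$ and $\lh(p;\mathcal{R}_a)$ are not both LS eigenvalues.
\end{theorem}

As in \cite{bobkov}, the theorem follows from the chain
\begin{equation}\label{eq:chain}
\lambda_2(p;\mathcal{R}_a)<\lv(p;\mathcal{R}_a)<\lh(p;\mathcal{R}_a)<\lambda_4(p;\mathcal{R}_a),
\end{equation}
in which two distinct eigenvalues compete for the single index $3$. The idea of obtaining the first inequality from the slopes in $p$ at $p=2$ is also taken from \cite{bobkov}. What is new is the way the three inequalities are proved.

In \cite{bobkov}, the second and third inequalities rely on $\mathcal{C}^{1,\beta}$-estimates uniform in $p$, the Hadamard formula, the continuity of LS eigenvalues in $p$, and a uniform spectral gap. We get both from H\"older's inequality and a stretching of the rectangle. For the first inequality, \cite[Lemma~2.7]{bobkov} differentiates the first eigenvalues of a rectangle and of a triangle with respect to $p$, and compares the derivatives by numerical integration without validated error bounds. We need only a one-sided bound for the rectangle, which is given by Fatou's lemma. Instead of passing to the triangle, we perturb $\sin2x\sin y$ slightly within its eigenspace. The resulting integrals are elementary, and the comparison comes down to $\pi<8$.

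Section~\ref{sec:preliminaries} contains three lemmas. Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

Dilation by $\pi$ multiplies all the quantities in \eqref{eq:chain} by $\pi^{-p}$, so we work in $Q_a=(0,\pi a)\times(0,\pi)$ and put $Q=Q_1$. The first four eigenvalues of the Laplacian in $Q$ are $2,5,5,8$. The first three eigenfunctions are $\sin x\sin y$ and
\[
u=\sin2x\sin y,\qquad v=\sin x\sin2y.
\]

Recall that $\lambda_1(p;\Omega)=\min R_p$ is attained by a positive function, and that no other eigenvalue has an eigenfunction of constant sign, see \cite{KL}. The odd reflection of the first eigenfunction of a half of $Q_a$ is an eigenfunction in $Q_a$: the even part of a test function contributes nothing, and the odd part is admissible in each half. Hence $\lv$ and $\lh$ are well defined, and
\[
\lv(p;Q_a)=\lambda_1\big(p;(0,\tfrac{\pi a}{2})\times(0,\pi)\big),\qquad
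\lh(p;Q_a)=\lambda_1\big(p;(0,\pi a)\times(0,\tfrac{\pi}{2})\big).
\]
In the square these two numbers agree, and we denote them by $\mu(p)$. Testing with $u$ gives
\begin{equation}\label{eq:mu}
\mu(p)\leq R_p[u]\to5\quad\text{as }p\to2.
\end{equation}

For $a\geq1$, the linear isomorphism $f(x,y)\mapsto f(x/a,y)$ preserves the genus and multiplies $R_p[f]$ by a factor in $[a^{-p},1]$. Therefore,
\begin{equation}\label{eq:stretch}
a^{-p}\lambda(p;Q)\leq\lambda(p;Q_a)\leq\lambda(p;Q),
\qquad\text{where $\lambda$ is any of }\lambda_k,\ \lv,\ \lh.
\end{equation}

\subsection{Eigenvalues in rectangles}

Set $\kappa(p)=2(4/p)^p$, so that $\kappa(2)=8$.

\begin{lemma}\label{lem:rect}
Let $p>2$ and $a>1$. If $\lh(p;Q_a)<a^{-p}\kappa(p)$, then
\[
\lv(p;Q_a)<\lh(p;Q_a)<\lambda_4(p;Q_a).
\]
\end{lemma}

\begin{proof}
We use the substitution by which \textsc{Lindqvist} \cite{lind} proved that $p\,\lambda_1^{1/p}(p;\Omega)$ increases with $p$. If $f\in W_0^{1,p}(\Omega)\setminus\{0\}$, then $g=|f|^{p/2-1}f$ belongs to $W_0^{1,2}(\Omega)$ and $\nabla g=\frac p2|f|^{p/2-1}\nabla f$. By H\"older's inequality,
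\begin{equation}\label{eq:holder}
\frac{\|\nabla f\|_p}{\|f\|_p}\geq\frac2p\,\frac{\|\nabla g\|_2}{\|g\|_2},
\qquad
\frac{\|f_y\|_p}{\|f\|_p}\geq\frac2p\,\frac{\|g_y\|_2}{\|g\|_2}.
\end{equation}

Let $\mathcal{A}\in\Sigma_4(p;Q)$. The $L^2$-products of $g$ with $\sin x\sin y$, $u$, $v$ are continuous odd functions of $f$, so they vanish together at some $f\in\mathcal{A}$. For this $f$ we have $\|\nabla g\|_2^2\geq8\|g\|_2^2$, and \eqref{eq:holder} gives $R_p[f]\geq(2\sqrt8/p)^p\geq\kappa(p)$. Thus $\lambda_4(p;Q)\geq\kappa(p)$, and \eqref{eq:stretch} yields $\lambda_4(p;Q_a)\geq a^{-p}\kappa(p)>\lh(p;Q_a)$.

Next, let $f$ be a first eigenfunction in $(0,\pi a)\times(0,\frac\pi2)$ with $\|f\|_p=1$. Poincar\'e's inequality on $(0,\frac\pi2)$ gives $\|g_y\|_2\geq2\|g\|_2$, so $\|f_y\|_p^p\geq\kappa(p)/2$ by \eqref{eq:holder}. Since $t\mapsto t^{p/2}$ is convex, its increments are nondecreasing, and hence
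\[
(a^2f_x^2+a^2f_y^2)^{p/2}-(a^2f_x^2+a^{-2}f_y^2)^{p/2}\geq(a^p-a^{-p})|f_y|^p.
\]
The function $f(ax,y/a)$ has unit $L^p$-norm on $(0,\pi)\times(0,\frac{\pi a}2)$, which is congruent to the left half of $Q_a$. Using it as a test function, we get
\[
\lv(p;Q_a)\leq\int(a^2f_x^2+a^{-2}f_y^2)^{p/2}\,dxdy
\leq a^p\lh(p;Q_a)-(a^p-a^{-p})\frac{\kappa(p)}2.
\]
The right-hand side is smaller than $\lh(p;Q_a)$, because
\[
(a^p-a^{-p})\frac{\kappa(p)}2=(a^p-1)\frac{1+a^{-p}}2\,\kappa(p)>(a^p-1)\lh(p;Q_a).\qedhere
\]
\end{proof}

\subsection{Slopes at $p=2$}

Let $\langle\cdot\rangle$ denote the mean value over $Q$. For $\xi$ in $\mathbb{R}$ or $\mathbb{R}^2$, put $F(\xi)=|\xi|^2\ln|\xi|^2$, with $F(0)=0$. Every nonzero $w\in\operatorname{span}\{u,v\}$ has $R_2[w]=5$, and differentiation under the integral sign gives
\begin{equation}\label{eq:slope}
S[w]:=\partial_pR_p[w]\big|_{p=2}=\frac{E[w]}{2\langle w^2\rangle},
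\qquad\text{where }E[w]=\big\langle F(\nabla w)-5F(w)\big\rangle.
\end{equation}
Like $R_p$, the slope $S$ is unchanged when $w$ is multiplied by a nonzero constant.

The next lemma is a one-sided form of the formula for $\partial_p\lambda_1$ which \textsc{Barbatis \& Lamberti} \cite{BL} derived in smooth domains. In this form it needs no regularity theory.

\begin{lemma}\label{lem:fatou}
We have $\displaystyle\liminf_{p\to2^+}\frac{\mu(p)-5}{p-2}\geq S[u]$.
\end{lemma}

\begin{proof}
Let $D=(0,\frac\pi2)\times(0,\pi)$. The first eigenvalue of the Laplacian in $D$ is $5$; it is simple, with eigenfunction $u$. Take a sequence of exponents $p\in(2,3]$ tending to $2$ and realizing the lower limit. Let $f_p\geq0$ be the first eigenfunction of the $p$-Laplacian in $D$ with $\|f_p\|_p=1$. By H\"older's inequality and \eqref{eq:mu}, $\limsup\|\nabla f_p\|_2^2\leq5$.

By Rellich's theorem, a subsequence converges to some $f\geq0$ weakly in $W_0^{1,2}(D)$ and a.e., with a majorant in $L^3(D)$. Then $\|f\|_2=1$, and so $5\leq\|\nabla f\|_2^2\leq\liminf\|\nabla f_p\|_2^2$. It follows that $f=u/\|u\|_{L^2(D)}$ and $\|\nabla f_p\|_2\to\|\nabla f\|_2$. Thus $\nabla f_p\to\nabla f$ in $L^2(D)$, and also a.e.\ along a further subsequence.

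For $t\geq0$, put $\phi_p(t)=(t^p-t^2)/(p-2)$. Since $t^p$ is convex in $p$, we have $-1\leq t^2\ln t\leq\phi_p(t)\leq t^3$. Also, $\phi_p(t)\to t^2\ln t$ locally uniformly. Poincar\'e's inequality $\|\nabla f_p\|_2^2\geq5\|f_p\|_2^2$ gives
\[
\frac{\mu(p)-5}{p-2}=\frac{\|\nabla f_p\|_p^p-5\|f_p\|_p^p}{p-2}
\geq\int_D\phi_p(|\nabla f_p|)\,dxdy-5\int_D\phi_p(f_p)\,dxdy.
\]
Apply Fatou's lemma to the first integral and dominated convergence to the second. The lower limit is then at least $\frac12\int_D(F(\nabla f)-5F(f))\,dxdy$, which equals $S[u]$ by symmetry.
\end{proof}

\subsection{A function with a smaller slope}

\begin{lemma}\label{lem:second}
There is a nonzero $w\in\operatorname{span}\{u,v\}$ with $S[w]<S[u]$.
\end{lemma}

\begin{proof}
\textit{Step 1: the second variation.} For $\xi\neq0$, Taylor's formula gives
\[
\frac{F(\xi+t\eta)+F(\xi-t\eta)-2F(\xi)}{2t^2}\to|\eta|^2(\ln|\xi|^2+1)+2\frac{(\xi\cdot\eta)^2}{|\xi|^2}
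\quad\text{as }t\to0.
\]
For bounded $\xi,\eta$ and $0<t\leq1$, the quotient is $O(1+|\ln|\xi||)$. Indeed, if $|t\eta|\leq|\xi|/2$, this follows from $D^2F(\zeta)=O(1+|\ln|\zeta||)$. Otherwise, each term of the numerator is $O\big(|t\eta|^2(1+|\ln|t\eta||)\big)$, and $|\ln|t\eta||\leq C+|\ln|\xi||$.

Both $\ln|u|$ and $\ln|\nabla u|$ are integrable, the latter because $|\nabla u|\geq|\sin2x\cos y|$. Dominated convergence and the identity $\langle|\nabla v|^2\rangle=5\langle v^2\rangle$ now yield
\begin{equation}\label{eq:expansion}
\frac{E[u+tv]+E[u-tv]}2=(1+t^2)E[u]+t^2(I-5J)+o(t^2),
\end{equation}
where
\[
I=\Big\langle(|\nabla v|^2-|\nabla u|^2)\ln|\nabla u|^2+2\frac{(\nabla u\cdot\nabla v)^2}{|\nabla u|^2}\Big\rangle,
\qquad
J=\big\langle(v^2-u^2)\ln u^2+2v^2\big\rangle.
\]
We shall show that
\begin{equation}\label{eq:IJ}
J=\frac18\qquad\text{and}\qquad I\leq\frac34-\frac1\pi.
\end{equation}
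Then $I-5J\leq\frac18-\frac1\pi<0$. Since $\langle(u\pm tv)^2\rangle=(1+t^2)\langle u^2\rangle$, it follows from \eqref{eq:slope} and \eqref{eq:expansion} that one of $w=u\pm tv$ has $S[w]<S[u]$ for small $t>0$.

Both parts of \eqref{eq:IJ} use the same classical series. For $\alpha\geq0$ and $\beta>0$, let $M=\alpha^2\cos^2\theta+\beta^2\sin^2\theta$ and $q=\frac{\beta-\alpha}{\beta+\alpha}$. Then $M=(\frac{\alpha+\beta}2)^2|1-qe^{2i\theta}|^2$, so that, in $L^2(0,\pi)$,
\begin{equation}\label{eq:series}
\ln M=2\ln\frac{\alpha+\beta}2-2\sum_{k\geq1}\frac{q^k}k\cos2k\theta.
\end{equation}

\smallskip
\textit{Step 2: the value of $J$.} We have $\ln u^2=\ln\sin^22x+\ln\sin^2y$. The mean of $v^2-u^2$ in $y$ is $\frac14(\cos4x-\cos2x)$, and its mean in $x$ is $\frac14(\cos2y-\cos4y)$. By \eqref{eq:series} with $\alpha=0$, $\beta=1$,
\begin{align*}
J&=\tfrac14\big\langle(\cos4x-\cos2x)\ln\sin^22x\big\rangle+\tfrac14\big\langle(\cos2y-\cos4y)\ln\sin^2y\big\rangle+\tfrac12\\
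&=-\tfrac14-\tfrac18+\tfrac12=\tfrac18.
\end{align*}

\smallskip
\textit{Step 3: the bound on $I$.} By symmetry, it suffices to average over $y\in(0,\frac\pi2)$. Write $s=\sin y$ and $c=\cos y$. Then $|\nabla u|^2=M$ with $\theta=2x$, $\alpha=2s$, $\beta=c$. Denoting means in $x$ by a bar, we read off from \eqref{eq:series} that
\[
\overline{\ln M}=2\ln\frac{\alpha+\beta}2,\qquad
\overline{M\ln M}=(\alpha^2+\beta^2)\ln\frac{\alpha+\beta}2+\frac{(\alpha-\beta)^2}2.
\]
Differentiating the first identity in $\alpha$ and in $\beta$ gives $\overline{u_x^2/M}=\frac\alpha{\alpha+\beta}$ and $\overline{u_y^2/M}=\frac\beta{\alpha+\beta}$.

The integrand of $I$ is $\pi$-periodic in $x$, and the shift $x\mapsto x+\frac\pi2$ only changes the sign of $\nabla u$. Averaging the integrand with its shift, we may therefore replace $v_x^2$, $v_y^2$, $v_xv_y$ by $\frac12\sin^22y$, $2\cos^22y$, $0$, respectively. Hence $I$ is the mean over $(0,\frac\pi2)$ of
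\[
(\sin^22y+4\cos^22y-4s^2-c^2)\ln\frac{2s+c}2-\frac{(2s-c)^2}2+\frac{2s\sin^22y+4c\cos^22y}{2s+c}.
\]
The coefficient of the logarithm equals $3(c^4-3s^2c^2)=(3sc^3)'$. Integrating by parts, we may replace the first term by $-3sc^3\,\frac{2c-s}{2s+c}$.

Finally, we average each of the three terms with its image under $y\mapsto\frac\pi2-y$, which interchanges $s$ and $c$. Put $m=sc\in[0,\frac12]$. Using $(2s+c)(2c+s)=2+5m$ and $\sin2y=2m$, we obtain, term by term,
\[
-\frac{3m(2-5m^2)}{2+5m}+\Big(2m-\frac54\Big)+\frac{4+4m-12m^2}{2+5m}
=\frac34-m-\frac{3m(2-m-5m^2)}{2+5m}.
\]
This is at most $\frac34-m$, since $2-m-5m^2\geq\frac14$. The mean of $m$ is $\frac1\pi$, and \eqref{eq:IJ} follows.
\end{proof}

\section{Proof and discussion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w$ from Lemma~\ref{lem:second}. Since $w(\pi-x,\pi-y)=-w(x,y)$, its positive and negative parts $w^\pm$ are reflections of each other through the center of $Q$. They are nonzero on disjoint sets, so $R_p$ is identically equal to $R_p[w]$ on
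\[
\mathcal{A}=\{w^+\cos\theta+w^-\sin\theta:\ \theta\in[0,2\pi]\}.
\]
This set is connected, so every continuous odd real function on it has a zero. Thus $\mathcal{A}\in\Sigma_2(p;Q)$ and
\[
\lambda_2(p;Q)\leq R_p[w]=5+(p-2)S[w]+o(p-2)\quad\text{as }p\to2^+.
\]
Compare this with Lemma~\ref{lem:fatou}, and recall that $S[w]<S[u]$. Using also \eqref{eq:mu} and $\kappa(2)=8$, we find $p_0>2$ such that
\[
0<\lambda_2(p;Q)<\mu(p)<\kappa(p)\quad\text{for all }p\in(2,p_0).
\]
Fix such a $p$ and set
\[
a^*=\min\left\{\frac{\mu(p)}{\lambda_2(p;Q)},\ \frac{\kappa(p)}{\mu(p)}\right\}^{1/p}>1.
\]
For $1<a<a^*$, the bounds \eqref{eq:stretch} give
\[
\lambda_2(p;Q_a)\leq\lambda_2(p;Q)<a^{-p}\mu(p)\leq\lv(p;Q_a),
\qquad
\lh(p;Q_a)\leq\mu(p)<a^{-p}\kappa(p).
\]
Together with Lemma~\ref{lem:rect}, this proves \eqref{eq:chain}. The only LS eigenvalue that can lie strictly between $\lambda_2(p;\mathcal{R}_a)$ and $\lambda_4(p;\mathcal{R}_a)$ is $\lambda_3(p;\mathcal{R}_a)$. It cannot equal both of the distinct numbers $\lv(p;\mathcal{R}_a)$ and $\lh(p;\mathcal{R}_a)$.
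\end{proof}

\begin{remark}
It is noted in \cite{bobkov} that the theorem persists when the genus is replaced by the cogenus or the cohomological index. The present proof covers these cases without change. Both indices are invariant under linear isomorphisms, do not exceed the genus, and equal $2$ on the circle $\mathcal{A}$ above.
\end{remark}

\begin{remark}
The argument gives $\lambda_2(p;Q)<\lv(p;Q)$ for $p\in(2,p_0)$, in agreement with the computations of \textsc{Hor\'ak} \cite{horak}. It does not identify the nodal line of a second eigenfunction. Like the argument of \cite{bobkov}, it gives no explicit value of $p_0$ and does not decide which of the two eigenvalues is non-LS.
\end{remark}

\end{document}
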